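\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\w}{\mathbf w}
\newcommand{\p}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\muin}{\mu_{\rm in}}
\newcommand{\muout}{\mu_{\rm out}}
\newcommand{\tent}{T_{\rm ent}}
\newcommand{\tv}{{\rm TV}}
\newcommand{\tx}{\mathtt{Tx}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
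\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\inprob}{\overset{\P}{\longrightarrow}}

\begin{document}
\title{Sharp rankings in directed configuration models\\ beyond finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest stationary values of the random walk on the directed configuration model with bounded out-degrees. Cai, Caputo, Perarnau and Quattropani located the maximum up to a factor $\log n$ when the in-degrees have a bounded $(2+\eta)$-moment. We prove the optimal upper bound with no moment assumption. Under a bounded $(1+\eta)$-moment, we determine the order of the maximum for every degree sequence whose largest in-degree exceeds $\log^{1+\varepsilon}n$. In particular, the logarithm disappears when the largest in-degree is polynomial. For power-law in-degrees of any index greater than one, we find the exact asymptotics of the maximum and of the upper tail, and we prove the power-law hypothesis for PageRank. We also extend the cutoff at the entropic time and the description of the typical values to in-degrees of infinite variance.
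\end{abstract}
\maketitle

\section{Introduction}

The vertices of a directed graph can be ranked by their in-degrees, or by the time that a random walk spends at each of them. The first ranking is local, while the second depends on the whole graph. Cai, Caputo, Perarnau and Quattropani \cite{CCPQ} compared the top of the two rankings in the directed configuration model, for in-degrees with more than two moments. They asked whether the logarithmic gap in their comparison is needed, and whether the theory extends to the infinite variance regime observed in real networks. We answer both questions. The model and the results come first, followed by a discussion of earlier work.

\subsection{The model and the assumptions}
Give each $v\in[n]=\{1,\dots,n\}$ a set of $d_v^-$ \emph{heads} and $d_v^+$ \emph{tails}, where $m=\sum_vd_v^-=\sum_vd_v^+$. A uniform bijection $\omega$ from tails to heads defines a directed multigraph $G$, the \emph{directed configuration model}. Set
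\[
\Delta=\max_vd_v^-,\qquad \delta=\min_vd_v^+,\qquad \Delta^+=\max_vd^+_v,\qquad N=m/\Delta .
\]
The first of the following conditions is in force throughout. The second is used only where stated.

\begin{assumption}\label{A1}
There is a constant $b$ such that $2\le d_v^+\le b$ for all $v$ and $n$.
\end{assumption}
\begin{assumption}\label{A2}
There are constants $p>1$ and $C_0$ such that $\sum_v(d_v^-)^p\le C_0n$.
\end{assumption}

The setting of \cite{CCPQ} is the case $p>2$. Loops and multiple edges are allowed.

\subsection{Definitions and notations}
Let $P$ be the transition matrix of the simple random walk on $G$. We write $\pi$ for a stationary distribution and $\pi_{\max}$ for its largest value. Let
\[
\muin(v)=\frac{d_v^-}m,\qquad \muout(v)=\frac{d_v^+}m,\qquad
\mathrm H=\sum_v\muin(v)\log d_v^+,\qquad \tent=\frac{\log n}{\mathrm H}.
\]
A \emph{path} $\p$ is a sequence of consecutive edges, possibly empty and possibly with repetitions. Its \emph{weight} $\w(\p)$ is the probability that the walk started at its origin follows it.

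We denote by $\phi$ and $\psi$ the empirical distributions of $(d_v^-)_{v\in[n]}$ and $(n\pi(v))_{v\in[n]}$. The number of times the logarithm must be applied to $u$ to obtain a value at most $1$ is $\log^*u$. An event holds \emph{whp} if its probability tends to one. Positive constants $c,C$ may change from line to line and depend only on the fixed parameters, such as $b,p,C_0$. Inequalities are meant for large $n$ and $N$.

\subsection{Results}
\subsubsection{Mixing time}
\begin{theorem}\label{th:cutoff}
Under Assumption \ref{A2}, whp $\pi$ is unique, and for every fixed positive $\rho\ne1$,
\[
\max_{x\in[n]}\Big|\,\|P^{\lfloor\rho\tent\rfloor}(x,\cdot)-\pi\|_\tv-\ind(\rho<1)\Big|\inprob0 .
\]
\end{theorem}
Thus large in-degrees do not accelerate mixing to leading order. The theorem is false without Assumption \ref{A2}; see Remark \ref{rem:fast}.

\subsubsection{Typical values of the stationary distribution}
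Let $\mathcal I$ be uniform on $[n]$ and let $\mathcal J$ have law $\muout$. Let $\cL_n$ be the law of $\frac nm\sum_{k\le d^-_{\mathcal I}}Y_k$, where the $Y_k$ are independent copies of the mean-one solution of
$Y\overset d=\frac1{d^+_{\mathcal J}}\sum_{k\le d^-_{\mathcal J}}Y_k$
constructed in Section \ref{sec:bulk}. Write $\cW_1$ for the $1$-Wasserstein distance.

\begin{theorem}\label{th:bulk}
Under Assumption \ref{A2}, $\cW_1(\psi,\cL_n)\inprob0$.
\end{theorem}

\subsubsection{Extremal values of the stationary distribution}
If $\Delta=\delta$ the digraph is regular and the uniform distribution is stationary, so in the next two theorems we suppose $\Delta>\delta$. Let $d_{(1)}\ge\dots\ge d_{(n)}$ be the ordered in-degrees and define
\[
\Theta=\max_{1\le i\le n}\ d_{(i)}\,\frac{\log(2n)}{\log(2n/i)}\ \ge\ \Delta.
\]

\begin{theorem}\label{th:max}
Suppose that Assumption \ref{A2} holds.
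\begin{enumerate}[(i)]
\item Whp,
\begin{equation}\label{eq:upp}
\pi_{\max}\le C\frac\Delta m\Big(\frac\Theta\Delta\Big)^{1-\frac{\log\delta}{\log\Delta}}
\le C'\frac\Delta m\Big(\frac{\log n}{\log\Delta}\Big)^{1-\frac{\log\delta}{\log\Delta}}.
\end{equation}
\item If $\Delta\to\infty$ and $d_y^-=\Delta$, then $m\pi(y)/\Delta\inprob1$.
\item If $\Delta\ge\log^{1+\eps}n$ for a fixed $\eps>0$, then whp $c\,\Theta/m\le\pi_{\max}\le C\,\Theta/m$.
\end{enumerate}
\end{theorem}

Since $\Theta\le\Delta\log_2(2n)$, a bound without a moment assumption can be expected to involve a logarithm. The exact answer is slightly smaller.

\begin{theorem}\label{th:univ}
Let the in-degrees be arbitrary, with $N=m/\Delta\to\infty$. There is $C=C(b)$ such that whp every stationary distribution satisfies
\begin{equation}\label{eq:univ}
\pi_{\max}\le C\,\frac\Delta m\,\frac{(\log N)^{1-\frac{\log\delta}{\log\Delta}}}{\delta^{\,\log^*\min\{\Delta,N\}}}.
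\end{equation}
\end{theorem}

\begin{remark}
For bounded $N$ the bound $\pi_{\max}=O(\Delta/m)$ is trivial. Both \eqref{eq:upp} and \eqref{eq:univ} are attained, up to constants, throughout the range of $\Delta$ (Proposition \ref{pr:tight}). The factor multiplying $\Delta/m$ is always $o(\log n)$. Under Assumption \ref{A2}, $\pi_{\max}$ has order $\Delta/m$ whenever $\Delta\ge n^\eps$, whereas for each $\Delta=n^{o(1)}$ there are sequences with $m\pi_{\max}/\Delta\to\infty$. This answers the question in \cite{CCPQ} on the necessity of the logarithm.
\end{remark}

\subsubsection{Power-law behavior}
Following \cite{CCPQ}, empirical distributions $\mu=\mu_n$ have \emph{power-law behavior with index $\kappa$} if, for all fixed $a\in(0,1/\kappa)$ and $\eps>0$,
\[
n^{-a\kappa-\eps}\le\mu(n^a,\infty)\le n^{-a\kappa+\eps},\qquad \mu(n^{1/\kappa+\eps},\infty)=0
\]
for large $n$. For random $\mu$ we require these relations whp. The \emph{load} of a path $\p$ with origin $z$ is $d_z^-\w(\p)$. Let $J(y)$ be the largest load of a path ending at $y$. Note that $d_y^-\le J(y)\le\Delta$.

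\begin{theorem}\label{th:PL}
Suppose that Assumption \ref{A2} holds and that $\phi$ has power-law behavior with index $\kappa>1$. Then $\psi$ has power-law behavior with index $\kappa$. Moreover, whp
\[
\max_{y\in[n]}|m\pi(y)-J(y)|\le\Delta^{1-c},\qquad\text{and hence}\qquad\pi_{\max}=(1+o(1))\frac\Delta m .
\]
\end{theorem}

\begin{remark}
The last two statements sharpen \cite{CCPQ} also for $\kappa>2$. The simulations there suggested that $m\pi_{\max}/\Delta$ might have a non-trivial limit; the limit is $1$. The theorem also shows where the two rankings separate. Stationary values above $(1/\delta+\eps)\Delta/m$ belong to vertices with $m\pi(y)\sim d_y^-$. Below that level, the out-neighbors of those vertices enter the ranking, whatever their own in-degrees.
\end{remark}

For an exact power law we obtain the constant in the tail, at every scale between the bulk and the maximum.

\begin{theorem}\label{th:tail}
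Let $\kappa>1$ and suppose $\phi(u,\infty)\le Cu^{-\kappa}$ for all $u\ge1$. Let $\xi\to\infty$ with $\xi=o(n^{1/\kappa})$. Suppose there are constants $A_2,\dots,A_b\ge0$ such that, for every fixed $u>0$,
\[
\#\{v:d_v^+=k,\ d_v^->u\xi\}=(A_k+o(1))\,n(u\xi)^{-\kappa}.
\]
Then, with $\nu_\kappa=\sum_v\muin(v)(d_v^+)^{1-\kappa}\le2^{1-\kappa}$,
\[
\frac{\#\{y:m\pi(y)>\xi\}}{n\xi^{-\kappa}}-\sum_{k=2}^bA_k\Big(1+\frac{k^{1-\kappa}}{1-\nu_\kappa}\Big)\inprob0 .
\]
\end{theorem}

\subsubsection{PageRank surfer}
For $\alpha\in(0,1)$ and a probability $\lambda$ on $[n]$, the PageRank score is $\pi_{\alpha,\lambda}=\sum_{t\ge0}\alpha(1-\alpha)^t\lambda P^t$.

\begin{theorem}\label{th:PR}
In the setting of Theorem \ref{th:PL}, fix $\alpha$ and suppose $\lambda(v)=n^{-1+o(1)}$ uniformly in $v$. Then the empirical distribution of $(n\pi_{\alpha,\lambda}(v))_{v\in[n]}$ has power-law behavior with index $\kappa$.
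\end{theorem}

\subsection{Motivation and related work}
For bounded degrees, cutoff and the limit of $\psi$ are due to Bordenave, Caputo and Salez \cite{BCS}; see also \cite{BCS2}. Caputo and Quattropani \cite{CQ} showed that, when all degrees are bounded and at least two, $n\pi_{\max}=O((\log n)^{1-\log\delta/\log\Delta})$, and that this order is attained when degrees $(\Delta,\delta)$ occur with positive frequency. Theorems \ref{th:max} and \ref{th:univ} continue their formula to unbounded $\Delta$. For random out-regular digraphs, Addario-Berry, Balle and Perarnau \cite{ABP} proved $\pi_{\max}=n^{-1+o(1)}$.

The closest work is \cite{CCPQ}. For $p>2$ and $\kappa>2$ it contains Theorems \ref{th:cutoff}, \ref{th:bulk} and \ref{th:PR} and the first assertion of Theorem \ref{th:PL}. It also proves $\pi_{\max}\le C\log(n)\Delta/m$ and, if $\Delta\to\infty$, $\pi_{\max}\ge(1-o(1))\Delta/m$. The lower bound is shown there to be sharp when one in-degree exceeds all the others by a factor much larger than $\log n$. The extension to $p>1$, or even $p=1$, is posed there as an open problem. It matters in applications, where the index of the web graph is estimated to be about $1.1$.

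Tail asymptotics for PageRank in stochastic fixed-point models, including infinite variance ones, go back to \cite{VL,JO}. They were transferred to a uniformly chosen vertex of the configuration model in \cite{CLO,OC}. The constant in Theorem \ref{th:tail} has the form found in those papers. There $n\to\infty$ before the threshold grows, so the top of the ranking is not visible.

Several of our tools are borrowed. Annealed walks, and the comparison of a forward tree with a backward neighborhood, come from \cite{BCS,BCS2}. Obtaining lower bounds from an exceptional in-tree is an idea of \cite{CQ}. The decomposition of a walk at its last new edge and the skeleton grown from the large in-degrees come from \cite{CCPQ}. We add three ingredients. A bound on $\pi$ through return probabilities removes the need for mixing estimates and for an unweighted union bound over $n$ vertices. Exponential moments of the in-neighborhoods give the optimal factors. Finally, a truncation of paths by their load replaces the second moment of the degrees.

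\section{Preliminary results}
From now on we write $d_v=d_v^-$. We denote by $v_f$ the vertex carrying the head $f$, and by $D_1^+,D_2^+,\dots$ the out-degrees of independent vertices with law $\muin$. We always have $N\to\infty$, and we set
\[
h=\Big\lfloor\frac{\log N}{10\log(4b)}\Big\rfloor,\qquad T=\lceil\log^3n\rceil,\qquad g_t=m\,\muin P^t .
\]

\subsection{Bounded moments}
Under Assumption \ref{A2}, H\"older's and Markov's inequalities give
\begin{equation}\label{eq:holder}
\muin(S)\le C(|S|/n)^{1-1/p},\qquad \muin(\{v:d_v>X\})\le CX^{1-p},\qquad N\ge cn^{1-1/p}.
\end{equation}

\subsection{Local structure}
We may reveal $\omega$ one edge at a time, choosing the next unmatched tail or head in any way that depends on the past. Its partner is then uniform among the unmatched half-edges of the opposite kind. A \emph{forward exploration} starts from one or more vertices and only reveals tails of visited vertices. A \emph{collision} is a newly revealed edge that ends at a visited vertex.

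Suppose a forward exploration involves at most $M\le N^{1/5}$ vertices and at most $M$ edges. Each step lands at a given $v$ with conditional probability at most $2d_v/m$, and collides with conditional probability at most $2M/N$. Hence
\begin{equation}\label{eq:coll}
\P(\text{at least $k$ collisions})\le(2M^2/N)^k\le N^{-k/2}.
\end{equation}

Say that a subgraph $\Gamma$ is \emph{$k$-thin at $y$} if, for every $j$, at most $k+1$ vertices have distance $j$ to $y$ in $\Gamma$. A forward exploration with at most $k$ collisions reveals a graph that is $k$-thin at every $y$. Indeed, all but one of the edges entering a given vertex are collisions, so a shortest-path tree directed towards $y$ has at most $k+1$ leaves.

Conditionally independent walks on $G$, run one after another, form a forward exploration if each edge is revealed when first used. We call these \emph{annealed walks}, and call a step \emph{fresh} if it reveals an edge. The expectation of a product of random walk probabilities is a probability for annealed walks.

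\subsection{Out-neighborhoods}
Let $\cB_u^+(j)$ be the union of the paths of length at most $j$ from $u$. The \emph{tree-excess} of a connected graph $\Gamma$ is $\tx(\Gamma)=|E(\Gamma)|-|V(\Gamma)|+1$. Let $\cG$ be the event that no path of length at most $h$ spans a graph of tree-excess two or more.

\begin{lemma}\label{le:paths}
The event $\cG$ holds whp. On $\cG$, if $\tx(\cB_u^+(h))\le r$, then for all $v$ and $j\le h$ there are at most $4^r$ paths of length $j$ from $u$ to $v$.
\end{lemma}
\begin{proof}
The tree-excess of a path is the number of collisions met in revealing it. If there are two, stop at the second one, and start at the first visit to the earlier visited of the vertices where they land. This gives a path from some $u$ with two collisions, one of them at $u$. For each of at most $b^h$ choices of successive tails, this has probability at most $h(2d_u/m)\cdot2h(h+1)/N$. The sum over $u$ is $O(b^hh^3/N)=o(1)$.

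On $\cG$, a path of length $j\le h$ is a simple path into which some number of turns around a single cycle have been inserted. It is determined by the simple path, the cycle (if any) and $j$. Fix a spanning tree of $\cB_u^+(h)$. A simple path from $u$ to $v$, or a cycle, is determined by the non-tree edges it uses. So there are at most $2^r$ such simple paths and at most $2^r-1$ cycles.
\end{proof}

Under Assumption \ref{A2}, \eqref{eq:holder}, \eqref{eq:coll} and a union bound give a constant $r$ for which
\[
\cR=\cG\cap\{\tx(\cB_u^+(h))\le r\text{ for all }u\}
\]
holds whp.

\subsection{In-neighborhoods}
Let \emph{level $j$} be the set of vertices at distance $j$ to $y$, and let $Z_j=Z_j(y)$ be its total in-degree. Reveal the levels one after another by matching their heads, and stop if $m/2$ edges have been revealed. Let $\cF_j$ be the information available when level $j$ has been found. Each step discovers a given new vertex with conditional probability at most $2b/m$. So, for the stopped process and any function $\chi\ge0$,
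\begin{equation}\label{eq:mgf}
\E\Big[\exp\Big(\sum_{z\in\text{level }j}\chi(d_z)\Big)\,\Big|\,\cF_{j-1}\Big]
\le\exp\Big(Z_{j-1}\frac{2b}m\sum_v\big(e^{\chi(d_v)}-1\big)\Big).
\end{equation}
Put $\varphi(s)=\min\{2b(e^s-1),\Delta s\}$, and write $\varphi^j$ for its $j$-th iterate.

\begin{lemma}\label{le:in}
Whp, $\sum_{j\le h}Z_j(y)\le mN^{-1/2}$ for all $y$, so no exploration is stopped before level $h$ is found. If $s_0,\dots,s_h>0$ are deterministic and $\varphi^j(s_j)\le\log N$, then whp $Z_j(y)\le4\Delta\log(N)/s_j$ for all $y$ and $j\le h$.
\end{lemma}
\begin{proof}
Consider the stopped process. By convexity, $e^{sd_v/\Delta}-1\le(d_v/\Delta)(e^s-1)$. Together with \eqref{eq:mgf} and $Z_j\le\Delta Z_{j-1}$, this gives
$\E[e^{sZ_j/\Delta}\mid\cF_{j-1}]\le e^{\varphi(s)Z_{j-1}/\Delta}$. Therefore
\[
\E[e^{s_jZ_j/\Delta}-1]\le N^{d_y/\Delta}-1\le Nd_y/\Delta .
\]
By Markov's inequality, the bound on $Z_j(y)$ fails with probability at most $(d_y/\Delta)N/(N^4-1)$. Since $\sum_yd_y/\Delta=N$, the sum over $y$ and $j$ is $o(1)$. The choice $s_j=(4b)^{-j}$ is admissible, because $\varphi(s)\le4bs$ on $[0,1]$. It gives the first assertion, after which the stopping can be ignored.
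\end{proof}

\section{Random walk}
Assumption \ref{A2} holds in this section. Fix $\eps>0$ small enough that $\ell=\lfloor\eps\log n\rfloor\le h/2$, and let $V_*=\{u:\tx(\cB_u^+(\ell))=0\}$.

\begin{lemma}\label{le:escape}
On $\cR$, $P^j(x,[n]\setminus V_*)\le rh4^r2^{-\ell}=o(1)$ for all $x$ and $j\ge\ell$.
\end{lemma}
\begin{proof}
By the Markov property we may take $j=\ell$. Consider a breadth-first tree of $\cB_x^+(h)$. If $u\notin V_*$ is within distance $\ell$ from $x$, then $u$ lies on the tree path from $x$ to the origin of a non-tree edge. There are at most $rh$ such $u$, and $P^\ell(x,u)\le4^r2^{-\ell}$ by Lemma \ref{le:paths}.
\end{proof}

\subsection{A weighted out-neighborhood construction}
Fix $\gamma\in(0,1)$. Let $s=\lfloor(1-\gamma)\tent\rfloor$ and $I=[n^{-1+\gamma/2},n^{-1+2\gamma}]$.

\begin{lemma}\label{le:forward}
For each $x$ there is a forward exploration, revealing at most $n^{1-\gamma/3}$ edges, that produces a set $\cE_x$ of unmatched tails and numbers $\w(e)\in I$, $e\in\cE_x$, with the following properties. The walk from $x$ uses $e$ at step $s+1$ with probability at least $\w(e)$. Whp, $\min_{x\in V_*}\sum_{e\in\cE_x}\w(e)\ge1-o(1)$.
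\end{lemma}
\begin{proof}
Reveal $\cB_x^+(\ell_0)$, where $\ell_0=\lceil4\log_2\log n\rceil$. If it is not a tree, then $x\notin V_*$ and we set $\cE_x=\emptyset$. Otherwise we extend this tree. For a tail $e$ of a tree vertex, let $i(e)$ be the depth of that vertex, and let $\w(e)$ be the probability of following the tree path to it and then choosing $e$. Reveal, one at a time, the unmatched tails with $i(e)<s$ and $\w(e)\ge\min I$. Add the endpoint to the tree unless the step is a collision. At the end, let $\cE_x$ consist of the tails with $i(e)=s$ and $\w(e)\in I$.

The weights at each depth sum to at most one. Hence the size bound holds, and the tails revealed after $\cB_x^+(\ell_0)$ satisfy
\[
\sum\w(e)\le s,\qquad\sum\w(e)^2\le s2^{-\ell_0}\le C\log^{-3}n .
\]
Put $\chi_i(w)=\P\big(w/(D_1^+\cdots D^+_{s-i})\in I\big)$. We follow the evolution of
\[
Y=\sum_e\w(e)\chi_{i(e)}(\w(e)),
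\]
where $e$ ranges over the unmatched tails of the current tree. Since $e^{-s\mathrm H}=n^{-1+\gamma+o(1)}$, Chebyshev's inequality shows that initially $Y\ge1-o(1)$, uniformly. At the end, $Y=\sum_{e\in\cE_x}\w(e)$.

When $e$ is revealed, it reaches each new vertex $v$ with probability at least $\muin(v)$. Its term is then replaced by $\w(e)\chi_{i(e)+1}(\w(e)/d_v^+)$. Moreover $\chi_i(w)=\sum_v\muin(v)\chi_{i+1}(w/d_v^+)$, and the visited vertices have $\muin$-mass at most $n^{-c}$ by \eqref{eq:holder}. So the increment of $Y$ has conditional mean at least $-n^{-c}\w(e)$, and it lies in a predictable interval of length $\w(e)$. By the Azuma--Hoeffding inequality, $Y$ loses more than $sn^{-c}+\log^{-1/2}n$ with probability at most $e^{-c\log^2n}$. A union bound over $x$ concludes the proof.
\end{proof}

\subsection{Mixing time}
\begin{proof}[Proof of the upper bound in Theorem \ref{th:cutoff}]
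Take $\gamma=\eps/5$, so that $2^{-\ell}\max I\le n^{-1-\gamma}$, and let $\tilde\pi=\muin P^\ell$. Given $x$ and $y$, run the exploration of Lemma \ref{le:forward}. Then reveal all edges entering vertices at distance less than $\ell$ to $y$. Call the resulting partial matching $\sigma$. By Lemma \ref{le:in}, whp $|\sigma|=o(m)$ uniformly in $x,y$.

The numbers $a(f)=\min\{P^\ell(v_f,y),2^{-\ell}\}$ are determined by $\sigma$, and $\sum_fa(f)\le m\tilde\pi(y)$. Define
\[
Q(x,y)=\sum_{e\in\cE_x\text{ unmatched in }\sigma}\w(e)\,a(\omega(e))\ \le\ P^{s+\ell+1}(x,y).
\]
Reveal these $o(m)$ tails successively, and let $\zeta=n^{1+\gamma/2}$. Since $\zeta\w(e)a(f)\le n^{-\gamma/2}$, the conditional mean of $e^{\zeta\w(e)a(\omega(e))}$ is at most $\exp((1+o(1))\zeta\w(e)\tilde\pi(y))$. Thus $\E[e^{\zeta Q(x,y)}\mid\sigma]\le e^{(1+o(1))\zeta\tilde\pi(y)}$. By Markov's inequality and a union bound, whp
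\begin{equation}\label{eq:Q}
Q(x,y)\le(1+o(1))\tilde\pi(y)+n^{-1-\gamma/4}\qquad\text{for all }x,y.
\end{equation}

Suppose that $e\in\cE_x$ leads to $v\in V_*$. If $P^\ell(v,y)>0$, then $v$ is at distance exactly $\ell$ to $y$, along a unique path. So $e$ is unmatched in the corresponding $\sigma$, and $a(\omega(e))=P^\ell(v,y)$. By Lemmas \ref{le:escape} and \ref{le:forward}, whp
\[
\sum_yQ(x,y)\ge\sum_{e\in\cE_x}\w(e)-P^{s+1}(x,[n]\setminus V_*)=1-o(1)\qquad\text{for all }x\in V_*.
\]
The difference of the two sides of \eqref{eq:Q} bounds $(\tilde\pi(y)-P^{s+\ell+1}(x,y))_+$, and its sum over $y$ is $o(1)$. Using Lemma \ref{le:escape} for the first $\ell$ steps, we get
\[
\max_{x\in[n]}\|P^{s+2\ell+1}(x,\cdot)-\tilde\pi\|_\tv\inprob0 .
\]
It follows that $\pi$ is unique whp and that
\begin{equation}\label{eq:proxy}
\|\pi-\tilde\pi\|_\tv\inprob0 .
\end{equation}
As $\eps$ is arbitrarily small, the case $\rho>1$ is proved.
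\end{proof}

The worst-case distance between two rows of $P^t$ is submultiplicative in $t$. Hence whp
\begin{equation}\label{eq:gt}
|g_t(y)-m\pi(y)|\le1/n\qquad\text{for all $y$ and all }t\ge T/2 .
\end{equation}

\section{Bulk behavior}\label{sec:bulk}
\begin{proof}[Proof of Theorem \ref{th:bulk}]
We may assume $p\le2$. Build a random tree with root $\mathcal I$ by attaching to every head an independent vertex with law $\muout$. For a head $f$, let $\w(f)$ be the weight of the path from $v_f$ to the root. Let $\Phi_j=\frac nm\sum_f\w(f)$, the sum being over heads at depth $j$.

The increment $\Phi_{j+1}-\Phi_j$ is a sum of conditionally independent centered terms, distributed as $\frac nm\w(f)(d_{\mathcal J}/d^+_{\mathcal J}-1)$. So $(\Phi_j)$ is a mean-one martingale. For independent centered variables and $1\le p\le2$, one has $\E|\sum_iU_i|^p\le2\sum_i\E|U_i|^p$ \cite{vBE}. Since $\w(f)\le2^{-j}$, it follows that
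\[
\E|\Phi_{j+1}-\Phi_j|^p\le C2^{-j(p-1)} .
\]
Thus $\Phi_j$ converges in $L^p$, uniformly in $n$, to a limit with bounded $p$-th moment. The corresponding limit for the subtree attached to a single head is the solution $Y$ of the fixed-point equation, and $\Phi_\infty$ has law $\cL_n$.

The expected number of heads up to depth $\ell$ is at most $Cb^\ell\le Cn^{1/10}$. So two independent trees whp have at most $n^{1/3}$ heads up to that depth. They can then be coupled with the in-neighborhoods of two independent uniform vertices, except with probability $O(n^{2/3}/m)$. When the coupling succeeds, $\Phi_\ell=n\tilde\pi(\mathcal I)$. Let $\tilde\psi$ be the empirical distribution of $n\tilde\pi$. Computing two moments, we obtain
\[
\sup_u\E\big|\tilde\psi(u,\infty)-\P(\Phi_\ell>u)\big|\to0 .
\]
Both laws have mean one, so their $\cW_1$ distance is $2\int_0^\infty(\P(\Phi_\ell>u)-\tilde\psi(u,\infty))_+\,du$. Its expectation tends to zero because $\P(\Phi_\ell>u)\le Cu^{-p}$. Finally $\cW_1(\psi,\tilde\psi)\le2\|\pi-\tilde\pi\|_\tv$, and \eqref{eq:proxy} applies.
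\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:cutoff}]
Choose $\gamma<1-\rho$, and then $\eps$ so that $b^\ell\le n^{\gamma/4}$. Each $\cE_u$ has at most $n^{1-\gamma/2}$ elements. By Lemmas \ref{le:escape} and \ref{le:forward}, whp for every $x$ there is a set $S_x$ with $|S_x|\le n^{1-\gamma/4}$ and $P^{\ell+s}(x,S_x)=1-o(1)$. For every $A>0$,
\[
\pi(S_x)\le An^{-\gamma/4}+\int(u-A)_+\,\psi(du)\le An^{-\gamma/4}+CA^{1-p}+\cW_1(\psi,\cL_n).
\]
Hence $\max_x\pi(S_x)\inprob0$. The distance to equilibrium is non-increasing in time, which gives the case $\rho<1$.
\end{proof}

\section{Lower bounds}
Assumption \ref{A2} holds in this section.

\subsection{Access probabilities to a set of heads}
For a set $F$ of heads, let $g(F)$ be $m$ times the probability that the walk started from $\muin$ uses a head of $F$ at step $T$.

\begin{lemma}\label{le:hub}
Let $U$ be a set of at most $N^{1/2}$ vertices, and $\sigma$ a partial matching whose edges have both endpoints in $U$. Let $F$ be a non-empty set of heads of $U$ that are unmatched in $\sigma$. Then
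\[
\E[(|F|-g(F))_+\mid\sigma]\le C|F|^{1-c}.
\]
Moreover, $\E|g_T(z)-d_z|\le Cd_z^{1-c}$ for every vertex $z$.
\end{lemma}
\begin{proof}
Let $X=|F|^{1/2}$. Let $\tilde g\le g(F)$ be the contribution of the trajectories whose vertices $z_0,\dots,z_{T-1}$ are distinct, lie outside $U$, and satisfy $d_{z_{T-j}}\le X(3/2)^j$ for $1\le j\le T$. We condition on $\sigma$ and use annealed walks.

Each permitted vertex $z$ is chosen with probability at least $\muin(z)$, and the last step enters $F$ with probability at least $|F|/m$. By \eqref{eq:holder},
\[
\E\tilde g\ge|F|\big(1-CX^{1-p}-N^{-1/3}\big).
\]
Put $m'=m-b|U|-2T$. One walk is of the required kind with probability at most $|F|/m'$. Condition on it and run a second one. The second walk enters $F$ by a fresh last step with probability at most $|F|/m'$. Otherwise, consider its maximal final run of non-fresh steps, of length $j\ge1$. This run can only consist of the last $j$ edges of the first walk. The second walk must then reach $z_{T-j}$ at time $T-j$ by a fresh step, or start there, and follow those edges. This has probability at most $2^{-j}d_{z_{T-j}}/m'\le X(3/4)^j/m'$. Therefore $\E\tilde g^2\le(m/m')^2|F|(|F|+3X)$, and
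\[
\E(\tilde g-|F|)^2\le C|F|^2\big(X/|F|+X^{1-p}+N^{-1/3}\big).
\]
Since $|F|\le m\le N^C$, the first assertion follows.

For the second, assume $d_z\ge1$ and take $U=\{z\}$, $\sigma=\emptyset$, and $F$ the heads of $z$. One annealed walk ends at $z$ by a fresh step with probability at most $d_z/(m-T)$. If it ends there by a non-fresh step, it has made a first visit to $z$ and, at another step, a collision. This has probability at most $CT^3d_z/(mN)$. So $\E g_T(z)\le d_z(1+N^{-1/2})$. Now use $|u|=u+2(-u)_+$.
\end{proof}

Theorem \ref{th:max}(ii) follows from this lemma and \eqref{eq:gt}.

\subsection{Lower bounds on stationary values}
Write $\phi_{\ge k}$ for the fraction of vertices with in-degree at least $k$, and put $c_0=(1-1/p)/8$.

\begin{lemma}\label{le:plant}
Let $k_0,\dots,k_j$ be positive integers, possibly depending on $n$, as may $j$. Put $n_0=1$ and $n_{i+1}=k_0\cdots k_i$. If $n_{j+1}\to\infty$ and
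\[
\prod_{i=0}^j(\phi_{\ge k_i}/b)^{n_i}\ge n^{-c_0},
\]
then whp $m\pi_{\max}\ge\frac12n_{j+1}(\Delta^+)^{-j}$.
\end{lemma}
\begin{proof}
The hypothesis implies $\sum_{i\le j}n_i\le C\log n$ and $n\phi_{\ge k_i}\ge n^{1-c_0}$. Make up to $\lceil n^{2c_0}\rceil$ attempts to build an in-tree of depth $j$, stopping at the first success. An attempt starts from an unvisited root of in-degree at least $k_0$. For each vertex at depth $i<j$, it reveals the partners of $k_i$ of its heads. It fails unless each partner belongs to a new vertex of in-degree at least $k_{i+1}$.

All attempts together visit at most $Cn^{2c_0}\log n$ vertices, which is less than both $N^{1/2}$ and $n^{1-c_0}/2$. So each step from depth $i$ succeeds with probability at least $\phi_{\ge k_{i+1}}/b$, and each attempt with probability at least $n^{-c_0}$. Whp some attempt succeeds.

Let $y$ be its root, and let $F$ consist of $k_j$ heads of each of its $n_j$ vertices at depth $j$. By Lemma \ref{le:hub} and \eqref{eq:gt}, whp these vertices have total stationary mass at least $|F|/2m=n_{j+1}/2m$. Each is joined to $y$ by a path of length $j$, and $\pi=\pi P^j$.
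\end{proof}

\begin{corollary}\label{co:low}
Let $s\in[2,\Delta]$ be an integer and $k=\log(2n)/\log(2/\phi_{\ge s})$. If $sk\to\infty$, then whp $m\pi_{\max}\ge c\,s\,k^{1-\log\Delta^+/\log s}$.
\end{corollary}
\begin{proof}
Note that $k\ge1$. Let $A$ be a large constant. If $k\le A$, use Theorem \ref{th:max}(ii). Otherwise put $k'=\lfloor k/A\rfloor$, and define $j\ge1$ by $s^{j-1}\le k'<s^j$. Take $k_0=\lfloor k'/s^{j-1}\rfloor$ and $k_1=\dots=k_j=s$. Then $n_{j+1}\ge sk'/2$ and $\sum_{i\le j}n_i\le3k'$. For $A$ large, $(\phi_{\ge s}/b)^{3k'}\ge n^{-c_0}$. Lemma \ref{le:plant} applies, and $(\Delta^+)^j\le b\,k^{\log\Delta^+/\log s}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:max}(iii)]
Take $s=d_{(i)}$, where $i$ attains the maximum defining $\Theta$. Then $sk\ge\Theta\ge\log^{1+\eps}n$ and $k\le\log_2(2n)$. So $s\ge c\log^\eps n$, and $k^{\log\Delta^+/\log s}$ is bounded. Apply Corollary \ref{co:low}.
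\end{proof}

\section{Upper bounds}
\subsection{Reduction to in-neighborhoods}
Here we assume only Assumption \ref{A1} and $N\to\infty$. Let $K=\lceil\log N\rceil$. For a subgraph $\Gamma$, let $W_j(\Gamma,y)$ be the sum of $d_z$ over the vertices $z$ with distance at most $j$ to $y$ in $\Gamma$.

\begin{proposition}\label{pr:reduce}
Let $w_0,\dots,w_h$ be deterministic. Suppose that whp $W_j(\Gamma,y)\le w_j$ for all $y$, all $j\le h$ and all $\Gamma\subset G$ that are $2K$-thin at $y$. Then whp every stationary distribution satisfies
\[
m\pi_{\max}\le C(b)\Big(\Delta+\sum_{j\le h}\delta^{-j}w_j\Big).
\]
\end{proposition}
\begin{proof}
Let $t$ be the least multiple of $h$ that is at least $2\log_2N$, and let $R=\lceil N^2\rceil$. Put $\beta=C_1(\Delta+\sum_j\delta^{-j}w_j)/m$, with $C_1\ge1$ to be chosen. Then $\beta\ge1/N$, and we may assume $\beta\le1$. Let
\[
S=\{x:\max_yP^t(x,y)>e^7\beta\},
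\]
and let $q(x)$ be the probability, given $G$, that the walk from $x$ returns to $x$ within $R$ steps.

\emph{Step 1: a deterministic inequality.} The expected number of visits to $y$ before time $R$ is largest for the walk started at $y$. Hence $R\pi(y)\le\sum_{s<R}P^s(y,y)$. For $t\le s<R$,
\[
P^s(y,y)\le e^7\beta+\sum_{x\in S}P^{s-t}(y,x)P^t(x,y)\le e^7\beta+\sum_{x\in S}P^s(x,x).
\]
Consequently
\[
\pi_{\max}\le \frac tR+e^7\beta+\sum_{x\in S}q(x),
\]
and it suffices to prove that whp $\sum_{x\in S}q(x)\le1/N$.

\emph{Step 2: returns.} Run a forward exploration from $x$ with at most $N^{1/5}$ vertices and edges, followed by an annealed walk of length $R$ from $x$. That walk reveals an edge into $x$ with conditional probability at most $4Rd_x/m$. (If $R>m/4$ this bound is trivial.) It can return to $x$ only if one of the two phases reveals such an edge. Summing over the step at which this happens, and treating the other collisions as in \eqref{eq:coll}, we get
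\begin{equation}\label{eq:ret}
\P(\text{more than $k$ collisions in the first phase, and a return to }x)\le6R\frac{d_x}mN^{-k/2}.
\end{equation}
Call $x$ \emph{good} if $\tx(\cB_u^+(h))\le r$ for all $u$ within distance $t$ from $x$. Apply \eqref{eq:ret} to the explorations that follow a prescribed sequence of at most $t$ tails and then reveal the out-neighborhood of depth $h$ of the endpoint. This gives
\begin{equation}\label{eq:bad}
\sum_x\E[q(x)\ind(x\text{ not good})]\le6Rb^{t+1}N^{-r/2}\le N^{-2},
\end{equation}
once $r=r(b)$ is large enough.

\emph{Step 3: one more walk.} Let $\cD_y$ be the family of partial matchings $\Gamma$ such that:
\begin{enumerate}[(a)]
\item $\Gamma$ has at most $Kt$ edges and $Kt+1$ vertices;
\item for $j\le h$, there are at most $4^r$ paths of length $j$ in $\Gamma$ between any two vertices;
\item $W_j(\Gamma,y)\le w_j$ for $j\le h$.
\end{enumerate}
This family is closed under deleting edges. We claim that, given any past, an annealed walk of length $t$ from $x$ ends at $y$ and leaves a revealed graph in $\cD_y$ with probability at most $\beta$.

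Within a given $\Gamma\in\cD_y$, a walk survives $h$ steps with probability at most $(Kt+1)4^r2^{-h}\le2^{-h/2}$. So trajectories with no fresh step contribute at most $2^{-t/2}\le1/N$.

Suppose instead that the last fresh step is step $t-j$. Condition on the past up to that step, and let $\Gamma$ be the graph revealed before it. The step lands at $z$ with probability at most $2d_z/m$. The vertex $z$ must have distance at most $j$ to $y$ in $\Gamma$, because a shortest path from $z$ does not use the new edge into $z$. By (b), applied to the enlarged graph, the remaining $j$ steps reach $y$ along revealed edges with probability at most $4^r\delta^{-\min\{j,h\}}$. Summing over $z$ and $j$ gives at most
\[
\frac{2\cdot4^r}m\Big(\sum_{j\le h}\delta^{-j}w_j+t(Kt+1)\Delta2^{-h}\Big).
\]
The last term in the bracket is $o(\Delta)$. The claim follows with $C_1=C_1(b)$.

\emph{Step 4: moments.} Let $\cG'$ be the intersection of $\cG$ with the event in the hypothesis. Run $K$ annealed walks of length $t$ from $x$, and then one of length $R$. Let $y$ be the endpoint of the first walk. On $\cG'$, if $x$ is good and the first $K$ walks have at most $2K$ collisions, they reveal a graph in $\cD_y$.

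For the last walk to return to $x$, one of the $K+1$ walks must reveal an edge into $x$. We bound the conditional probability for that walk by $4Rd_x/m$, and use Step 3 for each of the other walks numbered $2,\dots,K$. With \eqref{eq:ret}, this yields
\[
\E\Big[\ind_{\cG'}\ind(x\text{ good})\,q(x)\sum_yP^t(x,y)^K\Big]\le\frac{d_x}m\Big(4(K+1)R\beta^{K-2}+6RN^{-K}\Big).
\]
Divide by $(e^7\beta)^K$, sum over $x$, and use $\beta\ge1/N$:
\[
\E\Big[\ind_{\cG'}\sum_{x\in S,\ x\text{ good}}q(x)\Big]\le CKN^4e^{-7K}\le N^{-2}.
\]
Together with \eqref{eq:bad} and Markov's inequality, this proves the bound required in Step 1.
\end{proof}

\subsection{Proof of Theorem \ref{th:univ}}
Let $u_i=\varphi^i(1)$, and let $j_0$ be the largest index with $u_{j_0}\le\log N$. Since $\varphi(s)\ge(\delta+1)s$, we have $u_i\ge(\delta+1)^i$. In particular $j_0\le h$ and $K\delta^{-j_0}\ge1$. Lemma \ref{le:in}, with $s_j=u_{j_0-j}$ for $j\le j_0$, gives whp
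\[
Z_j(y)\le4K\Delta(\delta+1)^{j-j_0}\qquad\text{for all $y$ and }j\le j_0 .
\]
Distances in a subgraph are at least those in $G$, and each further level of a $2K$-thin subgraph has total in-degree at most $(2K+1)\Delta$. So we may take
\[
w_j=CK\Delta(\delta+1)^{j-j_0}\quad(j\le j_0),\qquad w_j=CK\Delta(1+j-j_0)\quad(j>j_0).
\]
Proposition \ref{pr:reduce} gives $m\pi_{\max}\le CK\Delta\delta^{-j_0}$.

It remains to bound $j_0$ from below. Let $\theta_0=1$ and $\theta_{i+1}=e^{\theta_i}$. From $\varphi(s)\le2be^s$, induction gives $2u_i\le\theta_{i+C}$ for a constant integer $C$. Thus $u_i\le\min\{\Delta,\log N\}$ for $i=(\log^*\min\{\Delta,N\}-C')_+$. Each further iteration multiplies by at most $\Delta$. Hence
\[
j_0\ge\log^*\min\{\Delta,N\}+\frac{\log\log N}{\log\Delta}-C'',
\]
which proves \eqref{eq:univ}. \qed

\subsection{Proof of the upper bounds in Theorem \ref{th:max}}
Let $\theta=\Theta/\log(2n)$. By definition of $\Theta$, at most $2ne^{-u/\theta}$ vertices have in-degree at least $u$. So $\sum_ve^{d_v/2\theta}\le3n$. Put $\zeta=(1-1/p)/(4\theta)$. H\"older's inequality and Assumption \ref{A2} give $\sum_vd_ve^{2\zeta d_v}\le Cn$. Hence, for a constant $C_2\ge2$,
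\begin{equation}\label{eq:trunc}
\frac{2b}m\sum_{v:\,d_v>a\theta}(e^{ud_v}-1)\le C_2\,u\,e^{-a\zeta\theta}\qquad(0\le u\le\zeta,\ a\ge0).
\end{equation}

Let $j_0\ge0$ be the largest integer with $\Delta^{j_0+1}\le\Theta$. Then $j_0=O(\log\log n)$ and $Z_{j_0}\le\Theta$. Iterating \eqref{eq:mgf}, with $a=0$ in \eqref{eq:trunc}, we find for the stopped process
\[
\E\exp(\zeta C_2^{-i}Z_{j_0+i})\le e^{\zeta\Theta}\le2n .
\]
Fix a constant $A$ with $e^{-A\zeta\theta}\le1/C_2$. For $i\ge1$, let $Z_i'$ be the sum of the in-degrees exceeding $Ai\theta$ at level $j_0+i$. By \eqref{eq:mgf} and \eqref{eq:trunc},
\[
\E e^{\zeta Z_i'}\le\E\exp(\zeta C_2^{-(i-1)}Z_{j_0+i-1})\le2n .
\]
So whp $Z_i'\le4\log(2n)/\zeta\le C\Theta$ for all $y$ and all $1\le i\le h-j_0$.

Let $\Gamma$ be $2K$-thin at $y$, and consider the vertices counted in $W_{j_0+i}(\Gamma,y)$. Those in the levels $0,\dots,j_0$ of $G$ contribute at most $2\Theta$. Those counted in $Z_1',\dots,Z_i'$ contribute at most $Ci\Theta$. At most $i(2K+1)$ vertices remain, each of in-degree at most $Ai\theta$. Since $K\theta\le C\Theta$, we may take
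\[
w_j=2\Delta^{j+1}\le2\Theta(\delta+1)^{j-j_0}\quad(j\le j_0),\qquad w_{j_0+i}=Ci^2\Theta\quad(i\ge1).
\]
Proposition \ref{pr:reduce} gives $m\pi_{\max}\le C\Theta\delta^{-j_0}$. As $j_0\ge\log(\Theta/\Delta)/\log\Delta-1$, this is the first inequality in \eqref{eq:upp}. It implies the upper bound in (iii).

Finally, $i\,d_{(i)}^p\le C_0n$ implies $\log(2n/i)\ge c\log(2d_{(i)})$ whenever $d_{(i)}\ge1$. Hence $\Theta\le C\Delta\log n/\log\Delta$, which gives the second inequality. \qed

\section{Power-law behavior: proof of Theorems \ref{th:PL} and \ref{th:tail}}
Assumption \ref{A2} holds in this section; in Theorem \ref{th:tail} it follows from the tail bound. Consider a scale $\xi\to\infty$ such that
\begin{equation}\label{eq:H}
\sum_vd_v^q\le n\,\xi^{o(1)}\qquad\text{for every fixed }q\in(1,\kappa).
\end{equation}
This holds in Theorem \ref{th:tail}. In Theorem \ref{th:PL} it holds for every $\xi\ge n^c$, as one sees by grouping the in-degrees into intervals $(n^{i\eps},n^{(i+1)\eps}]$. Both theorems will follow from the next statement.

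\begin{proposition}\label{pr:jump}
Under \eqref{eq:H} there is $c>0$ such that, whp, all but at most $n\xi^{-\kappa-c}$ vertices $y$ satisfy
\[
|m\pi(y)-J(y)|\le\xi^{-c}(\xi+J(y)).
\]
\end{proposition}

\subsection{Heavy and light paths}
Fix $\tau\in(1/2,1)$ with $(2\tau)^{(1+\kappa)/2}>2$. Given $X\ge1$, call a path of length $j\ge0$ \emph{heavy} if its load exceeds $X\tau^j$. Initial segments of a heavy path are heavy, and its origin $z$ satisfies $d_z>X(2\tau)^j$. In particular its length is $O(\log n)$.

The weights of the paths of length $j$ from $z$ sum to one. So the number of heavy ones is at most
\[
M_{z,j}=\frac{d_z}{X\tau^j}\,\ind\big(d_z>X(2\tau)^j\big)\le\Big(\frac{d_z}X\Big)^q\Big(\frac2{(2\tau)^q}\Big)^j\qquad(q\ge1).
\]
If $X$ is a fixed positive power of $\xi$, then letting $q\uparrow\kappa$ in \eqref{eq:H} gives
\begin{equation}\label{eq:M}
M:=\sum_{z,j}(j+1)M_{z,j}\le nX^{-\kappa+o(1)}.
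\end{equation}

Call a path \emph{light} if none of its final segments, including the empty one and the whole path, is heavy. The quantity $g_t(y)$ is the sum of the loads of the paths of length $t$ ending at $y$. Let $g_t^X(y)$ be the same sum restricted to light paths.

\begin{lemma}\label{le:light}
For every fixed integer $k\ge2$, uniformly in $X\ge1$ and $t\le T$,
\[
\E\Big[\ind_\cR\sum_yg_t^X(y)^k\Big]\le C_k\,mX^{k-1}.
\]
\end{lemma}
\begin{proof}
The left side is $m^k$ times the probability that $\cR$ holds and that $k$ annealed walks, started independently from $\muin$, are light and have a common endpoint $y$. By \eqref{eq:coll} there is a constant $L=L(k)$ such that more than $L$ collisions occur with probability at most $m^{-k}$. Otherwise, on $\cR$, the revealed graph and all its subgraphs have the following properties. They have at most $k(T+1)$ vertices, they are $L$-thin at $y$, and they contain at most $4^r$ paths of any given length $j\le h$ between two vertices.

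Cut a path into pieces of length $h$. We see that, for every $j$, such a graph has at most
\[
4^r\big(4^rk(T+1)\big)^{\lfloor j/h\rfloor}\le4^r\tau^{-j/2}
\]
paths of length $j$ between two vertices.

Now argue as in Step 3 of Proposition \ref{pr:reduce}, regarding the choice of the starting vertex as a fresh step. Suppose that the last fresh step of a walk lands at $z$, with $j$ steps remaining. There are at most $(L+1)(j+1)$ candidates for $z$, each chosen with probability at most $2d_z/m$. Every permitted continuation $\p$ has $d_z\w(\p)\le X\tau^j$. So, for each walk after the first, the conditional probability of being light, ending at $y$ and preserving the above properties is at most
\[
\frac2m\sum_{j\ge0}(L+1)(j+1)\,4^r\tau^{-j/2}X\tau^j\le\frac{C_kX}m .
\]
Multiplying these $k-1$ bounds proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{pr:jump}}
Let $X=\xi^{1-\gamma}$, with $\gamma>0$ to be chosen. Grow a forest whose roots are the vertices with $d_z>X$. Reveal a tail of a forest vertex whenever it extends the forest path from the root to a heavy path; this condition does not depend on the partner of the tail. Add the endpoint to the forest unless the step is a collision.

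This exploration involves at most $M$ vertices and edges. By \eqref{eq:holder} and \eqref{eq:M}, each step collides with conditional probability at most $X^{-c_1}$, where $c_1>0$ does not depend on $\gamma$. We take $c_1$ to be at most half the exponent $c$ of Lemma \ref{le:hub}. We discard three kinds of vertices.

\emph{(a) Endpoints of heavy paths that are not forest paths.} Such a path begins with a forest path followed by a collision. Let $\p$ be this initial segment, with origin $z$ and length $i$. It has at most $\w(\p)M_{z,j}$ heavy extensions of length $j\ge i$. For fixed $z$ and $i$, the weights of all the segments tested sum to at most one. So the expected number of heavy paths that are not forest paths is at most $X^{-c_1}M$.

\emph{(b) Endpoints of heavy paths from roots $z$ with $|g_T(z)-d_z|>d_z^{1-c_1}$.} By Lemma \ref{le:hub}, a given root is of this kind with probability at most $CX^{-c_1}$. The expected number of these endpoints is at most $CX^{-c_1}M$.

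\emph{(c) Vertices with $g_T^X(y)>\xi^{1-\gamma/2}$.} By Lemma \ref{le:light}, their expected number on $\cR$ is at most $C_kn\xi^{-k\gamma/2}$.

Choose $\gamma$ with $(1-\gamma)(\kappa+c_1)>\kappa$, and then $k$ large. By \eqref{eq:M} and Markov's inequality, whp at most $n\xi^{-\kappa-c}$ vertices are discarded.

Forest paths from the roots have distinct endpoints. So at most one heavy path ends at a vertex $y$ that was not discarded. If there is none, then $J(y)\le X$ and $g_T(y)=g^X_T(y)$. Suppose there is one, $\p$, with origin $z$ and length $j$. Then
\[
d_z\w(\p)\le J(y)\le d_z\w(\p)+X,\qquad g_T(y)=g_T^X(y)+g_{T-j}(z)\w(\p).
\]
In either case, \eqref{eq:gt} gives
$|m\pi(y)-J(y)|\le X+\xi^{1-\gamma/2}+X^{-c_1}J(y)+3/n$.
Decreasing $c$ if necessary, the proposition follows. \qed

\subsection{Proof of Theorem \ref{th:PL}}
Fix $a>0$ and $\eps\in(0,a)$, and take $X=n^{a-\eps}$. By Lemma \ref{le:light} with $k$ large, whp $g_t^X(y)\le n^a$ for all $y$ and $t\le T$. If no heavy path ends at $y$, then $g_t(y)=g_t^X(y)$. By \eqref{eq:M}, whp
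\begin{equation}\label{eq:coarse}
\#\{y:\max_{t\le T}g_t(y)>n^a\}\le n^{1-(a-\eps)\kappa+o(1)}.
\end{equation}
With \eqref{eq:gt}, this gives both upper bounds in the definition of power-law behavior.

For the lower bound, let $a<1/\kappa$. There are $n^{1-a\kappa+o(1)}$ vertices with $d_y>2bn^a$. By Proposition \ref{pr:jump} with $\xi=n^a$, whp all but a vanishing fraction of them satisfy $n\pi(y)>n^a$.

Finally, apply Proposition \ref{pr:jump} with $\xi=\Delta=n^{1/\kappa+o(1)}$. Then $n\xi^{-\kappa-c}<1$, so there are no exceptional vertices. As $\max_yJ(y)=\Delta$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{th:tail}}
Fix $u>0$. A path with load above $u\xi$ is heavy for the choice of $X$ in the proof of Proposition \ref{pr:jump}. By item (a) there, whp the number of these paths differs from $\#\{y:J(y)>u\xi\}$ by $o(n\xi^{-\kappa})$. By the proposition, it is enough to show that their number is $n(u\xi)^{-\kappa}$ times the constant in the theorem, up to an error $o(n\xi^{-\kappa})$ in probability, and then to let $u\to1$ from either side. We write the argument for $u=1$.

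The number of such paths of length $j$ is at most
\[
\sum_z\frac{d_z}\xi\ind(d_z>2^j\xi)\le C2^{-j(\kappa-1)}n\xi^{-\kappa},
\]
so we may treat each fixed $j$ separately. Length zero contributes $(\sum_kA_k+o(1))n\xi^{-\kappa}$.

For $j\ge1$, only the $O(n\xi^{-\kappa})$ origins with $d_z>\xi$ matter, and each contributes at most $b^j$ paths. The out-neighborhoods of depth $j$ of two given vertices can be coupled with independent trees whose non-root vertices are independent with law $\muin$, except with probability $O(1/N)$. So the contributions have covariances $O(1/N)$. With $\Pi=D_1^+\cdots D_{j-1}^+$, the contribution of $z$ has mean
\[
d_z^+\,\E\big[\Pi\,\ind(d_z>\xi d_z^+\Pi)\big]+O(1/N).
\]
The sum of these means is
\[
\Big(\sum_kA_kk^{1-\kappa}\,\E\Pi^{1-\kappa}+o(1)\Big)n\xi^{-\kappa},\qquad\text{where }\E\Pi^{1-\kappa}=\nu_\kappa^{j-1}.
\]
Since $n\xi^{-\kappa}\to\infty$, Chebyshev's inequality gives concentration. Summing over $j$ completes the proof. \qed

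\section{Power-law for PageRank: proof of Theorem \ref{th:PR}}
We have $n\lambda\le n^{o(1)}m\muout$ and $\muout P=\muin$. Hence $n\lambda P^{t+1}\le n^{o(1)}g_t$, and
\[
n\pi_{\alpha,\lambda}(y)\le n^{o(1)}\Big(1+\max_{t\le T}g_t(y)\Big)+n(1-\alpha)^T .
\]
The last term is $o(1)$, so \eqref{eq:coarse} gives the upper bounds. As in \cite{CCPQ}, the lower bound follows from the term $t=1$ of the series:
\[
n\pi_{\alpha,\lambda}(y)\ge\alpha(1-\alpha)\,n\min_v\lambda(v)\,\frac{d_y}b=n^{-o(1)}d_y .
\]
This proves the theorem. \qed

\section{Tightness of the estimates on $\pi_{\max}$}
\begin{proposition}\label{pr:tight}
Fix $\delta\ge2$.
\begin{enumerate}[(i)]
\item Let $p>1$, and let $\Delta=\Delta_n$ be an integer with $\delta<\Delta\le n^{1/p}$. There are sequences satisfying Assumption \ref{A2}, with all out-degrees $\delta$ and maximum in-degree $\Delta$, for which whp $\pi_{\max}$ is at least a constant times the last expression in \eqref{eq:upp}.
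\item Let $N\to\infty$ through multiples of $\delta$, and let $\Delta=\Delta_N>\delta$ be any integer. Take $n=N\Delta/\delta$ vertices of out-degree $\delta$, of which $N$ have in-degree $\Delta$ and the others in-degree $0$. Then whp $\pi_{\max}$ is at least a constant times the right side of \eqref{eq:univ}.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Give in-degree $\Delta$ to $\lfloor n\Delta^{-p}\rfloor$ vertices. Distribute the remaining heads among the other vertices, at most $\delta$ to each. Apply Corollary \ref{co:low} with $s=\Delta$, for which $k\ge c\log n/\log\Delta$.

(ii) Let $\cH$ be the set of the $N$ vertices with positive in-degree. Every edge ends in $\cH$, so $\pi$ is stationary for the induced digraph $G[\cH]$. Conditionally on its in-degrees $\tilde d_v$, this digraph is a directed configuration model with $N$ vertices and out-degrees $\delta$. Each $\tilde d_v$ is hypergeometric with mean $\delta$ and bounded second moment. So Assumption \ref{A2} holds for $G[\cH]$ with $p=2$, except with probability $O(1/C_0)$. The constants in the statement of Lemma \ref{le:plant} do not depend on $C_0$, so we may apply that lemma and then let $C_0\to\infty$.

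Let $k\le\min\{\Delta,\log N\}$, and split the heads of $v\in\cH$ into $k$ groups of size at least $\Delta/2k$. Reveal each group until a tail of $\cH$ is found. Each head finds one with conditional probability at least $1/\Delta$. Hence $\P(\tilde d_v\ge k)\ge(4k)^{-k}$. These events are negatively correlated for distinct $v$. By Chebyshev's inequality, in $G[\cH]$,
\begin{equation}\label{eq:hyp}
\P\big(\phi_{\ge k}<\tfrac12(4k)^{-k}\big)\le4(4k)^k/N .
\end{equation}

Let $a_0=2$ and $a_{l+1}=\min\{2^{a_l},\Delta\}$. For a small constant $\eps>0$, let $j$ be the least index with $a_0\cdots a_j>\eps\log N$. Take
\[
k_0=\Big\lfloor\frac{\eps\log N}{a_0\cdots a_{j-1}}\Big\rfloor\le a_j,\qquad k_i=a_{j-i}\quad(1\le i\le j).
\]
Then $\frac\eps2\log N\le n_{j+1}\le\eps\log N$. Since $\log a_l\le a_{l-1}$ for $l\ge1$,
\[
\sum_{i=0}^jn_ik_i\log(8\delta k_i)\le n_{j+1}\sum_{l=0}^j\frac{\log(8\delta a_l)}{a_0\cdots a_{l-1}}\le C\eps\log N .
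\]
For $\eps$ small, this shows that the probabilities \eqref{eq:hyp} for $k=k_0,\dots,k_j$ sum to $o(1)$, and that the hypothesis of Lemma \ref{le:plant} holds whp, with $b=\delta$. Therefore $\pi_{\max}\ge c\,\delta^{-j}\log(N)/N$.

The sequence $(a_l)$ reaches $\min\{\Delta,\log N\}$ within $\log^*\min\{\Delta,N\}+C$ steps. After that, at most $1+\log\log N/\log\Delta$ further factors bring the product above $\eps\log N$. So $j\le\log^*\min\{\Delta,N\}+\log\log N/\log\Delta+C$, as required.
\end{proof}

\begin{remark}\label{rem:fast}
In example (ii), Theorem \ref{th:cutoff} applied to $G[\cH]$ shows that the walk mixes at time $(1+o(1))\log N/\log\delta$. If $N\le\sqrt n$, this is at most $(\frac12+o(1))\tent$. So a bounded first moment does not suffice for Theorem \ref{th:cutoff}.
\end{remark}

\section{Future research directions}
Three questions are not settled here. First, when $\Delta\le\log^{1+o(1)}n$, the bound \eqref{eq:upp} is optimal over the class of degree sequences, but we do not find the order of $\pi_{\max}$ for each sequence. By \cite{CQ}, the answer then depends on the joint distribution of the in- and out-degrees.

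Second, as in \cite{CCPQ}, our out-degrees are bounded and at least two. The upper bound $b$ enters both in the counting of short paths and in the exploration of in-neighborhoods.

Third, Remark \ref{rem:fast} shows that the entropic time is not the mixing time for arbitrary in-degrees. It would be interesting to identify the correct time, and to decide when cutoff occurs, in the generality of Theorem \ref{th:univ}.

\begin{thebibliography}{99}
\bibitem{ABP} L.~Addario-Berry, B.~Balle and G.~Perarnau. Diameter and stationary distribution of random $r$-out digraphs. \emph{Electron. J. Combin.} 27 (2020). arXiv:1504.06840.
\bibitem{vBE} B.~von Bahr and C.-G.~Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965).
\bibitem{BCS} C.~Bordenave, P.~Caputo and J.~Salez. Random walk on sparse random digraphs. \emph{Probab. Theory Related Fields} 170 (2018). arXiv:1508.06600.
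\bibitem{BCS2} C.~Bordenave, P.~Caputo and J.~Salez. Cutoff at the ``entropic time'' for sparse Markov chains. \emph{Probab. Theory Related Fields} 173 (2019). arXiv:1611.01079.
\bibitem{CCPQ} X.~S.~Cai, P.~Caputo, G.~Perarnau and M.~Quattropani. Rankings in directed configuration models with heavy tailed in-degrees. \emph{Ann. Appl. Probab.} 33 (2023), 5613--5667. arXiv:2104.08389.
\bibitem{CQ} P.~Caputo and M.~Quattropani. Stationary distribution and cover time of sparse directed configuration models. \emph{Probab. Theory Related Fields} 178 (2020). arXiv:1909.05752.
\bibitem{CLO} N.~Chen, N.~Litvak and M.~Olvera-Cravioto. Generalized PageRank on directed configuration networks. \emph{Random Structures Algorithms} 51 (2017).
\bibitem{JO} P.~R.~Jelenkovi\'c and M.~Olvera-Cravioto. Information ranking and power laws on trees. \emph{Adv. in Appl. Probab.} 42 (2010).
\bibitem{OC} M.~Olvera-Cravioto. PageRank's behavior under degree-degree correlations. arXiv:1909.09744.
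\bibitem{VL} Y.~Volkovich and N.~Litvak. Asymptotic analysis for personalized Web search. \emph{Adv. in Appl. Probab.} 42 (2010).
\end{thebibliography}
\end{document}
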